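\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\Ev}{\mathcal E}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sur}{\mathrm{Sur}}
\newcommand{\bdif}{\mathrm{BDif}}
\newcommand{\underu}{\underline u}

\title{Simple Combinatorial Delegation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal lets a better-informed but biased agent choose from a menu, and can neither pay the agent nor verify what the agent knows. Khodabakhsh, Pountourakis, and Taggart showed that when actions have independent values, a cap on the bias, such as a budget, is a $3$-approximation to the best menu. Budgets usually govern the choice of many things at once, however. The actions are then overlapping bundles with correlated values, and the known guarantee for correlated values degrades linearly in the number of items.

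We prove that a single cap is a $4.15$-approximation for every family of feasible bundles, every known bias function, and every monotone subadditive value function over independent items. Neither independence nor subadditivity can be dropped, and the constant cannot be lowered to $3$. When the agent has an outside option that costs the principal a factor $\gamma$, we show that the worst-case ratio is $\ln\gamma+\ln\ln\gamma$ up to an additive constant, and that no polynomial-time algorithm does much better unless $\mathrm P=\mathrm{NP}$. We also study lotteries. Without an outside option, a cap on the expected bias earns half of the first-best. With one, neither caps nor menus of bounded size give any approximation, even for three independent actions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper asks how well a budget can control an agent who makes a combinatorial decision. A division head assembles a portfolio of projects. An engineer picks compatible components for a production line. A scheduler assigns contractors to jobs. In each case the agent knows the quality of the individual items better than the principal does, and cares about that quality. The agent also has a predictable bias, for instance toward spending more. The principal could respond with a detailed list of permitted combinations, and with $m$ items there may be doubly exponentially many such lists. Often the principal announces one number instead.

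Khodabakhsh, Pountourakis, and Taggart~\cite{KPT} explained this practice for the choice of a \emph{single} item. In their model each action has a random value, shared by both parties and seen only by the agent, and a known bias that affects only the agent. A \emph{threshold mechanism} permits every action whose bias is below a cap. If the values of the actions are independent, some threshold is a $3$-approximation to the optimal menu. For correlated values the ratio is $\Theta(\log p_{\min}^{-1})$, where $p_{\min}$ is the probability of the least likely state.

Combinatorial decisions fall in the second case. Two portfolios that share a project have correlated values even if the projects are independent. With $m$ random items we have $p_{\min}\le 2^{-m}$, so the guarantee is at least linear in $m$. The proof for independent actions also breaks down. It fixes the values of the unwanted actions that a threshold lets in, and this cannot be done when those actions are made of the same items as the wanted ones.

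\paragraph{Our Contributions.}
We show that independence is needed only among items. The actions may overlap in any way.
\begin{itemize}
\item With no outside option, the best threshold is a $4.15$-approximation to the optimal deterministic mechanism whenever values are subadditive over independent items (Theorem~\ref{thm:main}). The feasible bundles are arbitrary and need not be downward-closed. The bias of a bundle is arbitrary and need not be additive or monotone. If the information about each item is an arbitrary discrete signal rather than a number, we obtain a $9.2$-approximation (Theorem~\ref{thm:unordered}).
\item With an outside option, let $\gamma$ be the factor by which the principal would gain from being able to forbid it. The best threshold is a $(\ln\gamma+\ln\ln\gamma+O(1))$-approximation, which is tight up to the additive term (Theorem~\ref{thm:outside}). It is NP-hard to find any menu with ratio $O((1+\ln\gamma)^{1-\epsilon})$ (Theorem~\ref{thm:hard}).
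\item With lotteries and no outside option, a threshold on the expected bias earns half of the first-best in every state (Theorem~\ref{thm:lottery}). With an outside option, thresholds and bounded menus can be arbitrarily far from optimal (Theorem~\ref{thm:lotterylb}).
\end{itemize}
The first result is the main one. We do not determine its exact constant, but we show that it exceeds the single-item constant of $3$.

The proof bounds a benchmark in terms of itself. A threshold loses utility when the agent picks some bundle other than the one the principal hoped for. We delete the items the agent picked and show that the loss is at most a copy of the original benchmark on the remaining items. The agent's choice is bad news about those items, so conditioning on it can only make the copy smaller. If $G$ is the benchmark and $T$ is the utility of the best threshold, this leads to $G\le T(2+\ln(G/T))$ whenever $G>T$, which forces $G<3.15\,T$.

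\paragraph{Roadmap.}
Section~\ref{sec:model} defines the model and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:main} proves the main theorem. Sections~\ref{sec:outside} and~\ref{sec:lottery} treat outside options and lotteries. Three supporting proofs appear in the appendix.

\section{Model}
\label{sec:model}

There are $m$ \emph{items}. Item $i$ has a real-valued \emph{signal} $\theta_i$, and the signals are independent. The agent observes $\theta=(\theta_1,\dots,\theta_m)$, while the principal knows only its distribution. A bundle $S\subseteq[m]$ has value $v(S,\theta)\ge0$, which we abbreviate to $v(S)$. We assume that $v(\emptyset)=0$, that $\E[v([m])]<\infty$, and that $v$ is \emph{subadditive over independent items}:
\begin{enumerate}
\item[(V1)] $v(S)$ depends only on the signals $\theta_S=(\theta_i)_{i\in S}$;
\item[(V2)] $v(S)\le v(S\cup S')\le v(S)+v(S')$ for all $S$, $S'$, and $\theta$;
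\item[(V3)] $v(S)$ is nondecreasing in each signal.
\end{enumerate}
For nonnegative signals, examples include the additive value $\sum_{i\in S}\theta_i$, any nondecreasing concave function of this sum that vanishes at zero, and the maximum weight of a subset of $S$ belonging to a downward-closed family. Section~\ref{sec:unordered} removes (V3).

There is a finite set $\Omega$ of \emph{actions}. Action $a$ consists of a bundle $S_a\subseteq[m]$ and a known \emph{bias} $b_a\in\mathbb R$, both arbitrary. It gives the principal utility $v_a=v(S_a)$ and the agent utility $u_a=v_a+b_a$. The independent-values model of~\cite{KPT} is the case where the bundles are distinct singletons.

A deterministic mechanism without payments is equivalent to a nonempty menu $A\subseteq\Omega$. The agent takes the action $g(A)\in A$ of highest utility. Ties go to the smaller bias, which favors the principal, and then to the smaller index. The principal earns $f(A)=\E[v_{g(A)}]$. The threshold menus are $A_t=\{a\mid b_a\le t\}$, and we compare
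\[
\opt=\max_A f(A)\qquad\text{with}\qquad T=\max_t f(A_t),
\]
where both maxima are over nonempty menus.

Sometimes one action $0\in\Omega$ is an \emph{outside option}, which the principal cannot forbid. Every menu, including each $A_t$, is then understood to contain action $0$ as well. Its bundle may be empty, may consist of its own items, or may overlap other bundles.

\begin{example}
A firm lets a manager choose a portfolio of projects from a feasible family, which may reflect staffing, precedence, or compatibility constraints. Project $i$ has net value $\theta_i\ge0$ and known cost $c_i$. The manager likes large operations, and has a bias that is a strictly increasing function of total spending $\sum_{i\in S}c_i$. The threshold menus are exactly the budgets.
\end{example}

\begin{example}
Items need not be physical objects. Suppose the agent picks one machine, whose quality is a sum of independent nonnegative terms for its manufacturer, its technology, its service provider, and the model itself. Each term is an item, and machines are correlated through the terms they share. In the same way, an independent nonnegative synergy among a group of projects is an extra item, which belongs to each portfolio containing that group.
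\end{example}

\section{Related Work}
\label{sec:related}

\paragraph{Delegated Choice.}
The closest work is~\cite{KPT}, from which we take the utility model, threshold mechanisms, and the decomposition in Lemma~\ref{lem:decomp}. Its $3$-approximation for independent actions is tight and allows an outside option of fixed value. For a random outside option it proves a tight ratio of $\Theta(\log\rho/\log\log\rho)$, where $\rho$ is the largest possible value divided by $\opt$. Bowers, Garbea, Pountourakis, and Taggart~\cite{BGPT} later gave a PTAS, which also covers random outside options and random biases. All of these results require independence across actions.

\paragraph{Multidimensional Delegation.}
The economic theory of delegation began with Holmstr\"om~\cite{Hol} and has mostly concerned one real-valued decision; see Alonso and Matouschek~\cite{AM}. For several decisions, Frankel~\cite{F16} shows that a cap on a weighted average of actions can be exactly optimal under constant biases, and that caps approach the first-best when there are many independent decisions. Kleiner~\cite{Kle} characterizes optimal multidimensional mechanisms. These papers study continuous decisions, whereas we seek a guarantee that is uniform over distributions and combinatorial constraints. Theorem~\ref{thm:lottery} uses the idea behind Frankel's aligned delegation~\cite{F14}: if every option carries the same bias, the agent acts as the principal would.

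\paragraph{Delegated Search.}
Another line of work~\cite{AV,KK} lets the principal verify the utility of the agent's proposal before accepting it. Combinatorial versions were studied by Bechtel and Dughmi~\cite{BD} and recently by Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{ABHM}. Their menus depend on realized values, which our principal never sees.

\paragraph{Simple Versus Optimal Mechanisms.}
In revenue maximization with independent items, constant guarantees for simple mechanisms progressed from unit-demand buyers~\cite{CHK} to additive buyers~\cite{BILW} and then to subadditive buyers~\cite{RW}. Our main theorem takes the corresponding two steps for delegation, and conditions (V1) and (V2) are those of Rubinstein and Weinberg~\cite{RW}. Unlike a seller, our principal cannot set prices, and a threshold must admit every action below it. Our logarithmic bound on a truncated benchmark is the usual equal-revenue calculation, used for assortments by Berbeglia and Joret~\cite{BJ}. The constant $3.146\ldots$ in our analysis also arises in Fei's bound for bilateral trade~\cite{Fei}.

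\section{Threshold Delegation with Independent Items}
\label{sec:main}

Let $c=3.146\ldots$ be the solution of $c=2+\ln c$ with $c>1$.

\begin{theorem}\label{thm:main}
Suppose values are subadditive over independent items and there is no outside option. Then for all bundles and biases, $\opt\le(1+c)\,T$. In particular, the best threshold is a $4.15$-approximation to the optimal deterministic mechanism.
\end{theorem}

Section~\ref{sec:decomp} replaces $\opt$ by a benchmark that does not refer to the optimal menu. Section~\ref{sec:restart} bounds that benchmark in terms of itself. The lemmas in these two sections hold with or without an outside option, and we use them again in Section~\ref{sec:outside}.

\subsection{Utility Decomposition}
\label{sec:decomp}

Let $A^*$ be an optimal menu, let $a^*=g(A^*)$, and let $\underu$ be the largest bias in $A^*$, counting the outside option if there is one. Values are nonnegative, so $u_{a^*}\ge\underu$ in every state. Define the \emph{bias difference} $D=\underu-b_{a^*}\ge0$, and let
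\[
\sur=\E[u_{a^*}-\underu],\qquad \bdif=\E[D].
\]

\begin{lemma}[\cite{KPT}]\label{lem:decomp}
$\opt=\sur+\bdif$, and $\sur\le T$.
\end{lemma}
\begin{proof}
The identity follows from $v_{a^*}=u_{a^*}-b_{a^*}$. The menu $A_{\underu}$ contains $A^*$, so the action chosen from it has agent utility at least $u_{a^*}$. Its bias is at most $\underu$, so its value is at least $u_{a^*}-\underu$.
\end{proof}

To bound $\bdif$, imagine a principal who sees the state but must give the agent utility at least $z$. We measure how far below $z$ this principal can push the bias. For $z\in\mathbb R$ and a set of items $I$, define the \emph{leverage}
\[
R_z(I)=\max\Big(\{0\}\cup\big\{z-b_a\;\big|\;a\in\Omega,\ v(S_a\cap I)+b_a\ge z\big\}\Big).
\]
This is a function of $\theta_I$. It is nondecreasing in $I$ by (V2) and in each signal by (V3). Write $R_z=R_z([m])$. Our benchmark is
\[
G=\sup_{z\in\mathbb R}\E[R_z].
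\]
It is finite because $R_z\le v([m])$. Since $u_{a^*}\ge\underu$, we have $D\le R_{\underu}$, and so $\bdif\le G$. The supremum is needed because deleting items will take us from one level $z$ to another.

Thresholds are linked to leverage by the following events. For $s>0$, let
\[
\Ev(z,s)=\big\{\text{the action } g=g(A_{z-s}) \text{ has } u_g\ge z \text{ and } b_g\le z-s\big\},
\]
where the event is empty if the menu is. The condition on $b_g$ can fail only if $g$ is the outside option.

\begin{lemma}\label{lem:markov}
On $\Ev(z,s)$ we have $R_z\ge s$. Moreover, $\Pr[\Ev(z,s)]\le T/s$.
\end{lemma}
\begin{proof}
On this event $R_z\ge z-b_g\ge s$ and $v_g=u_g-b_g\ge s$. Since $\E[v_g]\le T$, Markov's inequality gives the second claim.
\end{proof}

\subsection{Upper Bounds via Restarting}
\label{sec:restart}

Lemma~\ref{lem:markov} holds under any correlation, but the bound $T/s$ is not integrable. We need to show that one threshold collects the large realizations of leverage at all scales together. The obstacle is that the agent may choose an action $a$ of modest value when the leverage is huge. Subadditivity shows that the shortfall must then be visible in the items outside $S_a$.

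\begin{lemma}\label{lem:delete}
In every state, for every action $a$, every $z$, and every $w\ge v_a$,
\[
R_z\le w+R_{z-w}\big([m]\setminus S_a\big).
\]
\end{lemma}
\begin{proof}
We may assume $R_z>0$. Let $a'$ attain it, so that $u_{a'}\ge z$ and $R_z=z-b_{a'}$. By (V2),
\[
v(S_{a'})\le v(S_{a'}\cap S_a)+v(S_{a'}\setminus S_a)\le w+v(S_{a'}\setminus S_a).
\]
Hence $v(S_{a'}\setminus S_a)+b_{a'}\ge z-w$. This gives $R_{z-w}([m]\setminus S_a)\ge z-w-b_{a'}=R_z-w$.
\end{proof}

We want to apply this to the agent's choice. That choice depends on every signal, so the remaining items no longer follow the prior. The conditioning works in our favor, because raising the signal of an unchosen item only helps the competing actions. We use Harris's inequality~\cite{Har,EPW}: if $Z$ is a vector of independent real random variables, $\varphi$ is coordinatewise nondecreasing with $\varphi(Z)$ integrable, and $\psi$ is bounded and coordinatewise nonincreasing, then $\E[\varphi(Z)\psi(Z)]\le\E[\varphi(Z)]\,\E[\psi(Z)]$.

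\begin{lemma}\label{lem:restart}
For every $z$ and every $s>0$,
\[
\E\big[R_z\,\I[\Ev(z,s)]\big]\le T+G\cdot\Pr[\Ev(z,s)].
\]
\end{lemma}
\begin{proof}
We may assume the menu $A_{z-s}$ is nonempty. Let $g=g(A_{z-s})$. The event $\Ev(z,s)$ is the disjoint union of the events $\Ev_a=\{g=a,\ u_a\ge z\}$ over actions $a$ with $b_a\le z-s$.

Fix such an action, and let $I=[m]\setminus S_a$. Condition on a realization of $\theta_{S_a}$ for which $u_a\ge z$. Then $w=v_a$ and $u_a$ are constants, and $\theta_I$ still has its prior product distribution. Consider the following functions of $\theta_I$:
\[
\varphi=R_{z-w}(I),\qquad \psi=\I[g=a].
\]
The function $\varphi$ is nondecreasing. The function $\psi$ is nonincreasing, since $u_a$ is constant, every other action's utility is nondecreasing in $\theta_I$, and ties are broken in a fixed order.

For each fixed number $w$, the variable $R_{z-w}(I)$ does not involve $\theta_{S_a}$. Its conditional mean therefore equals its prior mean, which is at most $\E[R_{z-w}]\le G$. Lemma~\ref{lem:delete} and Harris's inequality now give
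\[
\E[R_z\psi\mid\theta_{S_a}]\le \E[(w+\varphi)\psi\mid\theta_{S_a}]\le (v_a+G)\,\E[\psi\mid\theta_{S_a}].
\]
Integrating over the realizations with $u_a\ge z$ yields $\E[R_z\I[\Ev_a]]\le\E[v_g\I[\Ev_a]]+G\Pr[\Ev_a]$. Sum over $a$, and use $v_g\ge0$ and $\E[v_g]\le T$.
\end{proof}

The additive error $G$ in Lemma~\ref{lem:restart} cancels if we truncate the leverage at $G$ itself. Below that level we use Lemma~\ref{lem:markov}.

\begin{lemma}\label{lem:self}
Let $X$ be a random variable such that $0\le X\le R_z$ and $\{X\ge s\}\subseteq\Ev(z,s)$ for all $s>0$. If $T=0$, then $\E[X]=0$. Otherwise,
\[
\E[X]\le T\Big(2+\ln\frac{\max(G,T)}{T}\Big).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:markov} gives $\Pr[X\ge r]\le T/r$ for all $r>0$, which settles the case $T=0$. Otherwise let $s=\max(G,T)$. Then
\[
\E[\min(X,s)]\le\int_0^s\min(1,T/r)\,dr=T\big(1+\ln(s/T)\big).
\]
Outside $\Ev(z,s)$ we have $X<s$, and on it we have $R_z\ge\max(X,s)$. Thus $(X-s)^+\le(R_z-s)\,\I[\Ev(z,s)]$. By Lemma~\ref{lem:restart},
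\[
\E[(X-s)^+]\le T+(G-s)\Pr[\Ev(z,s)]\le T.
\]
Adding the two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Without an outside option, Lemma~\ref{lem:self} applies to the leverage itself, at every level.

\begin{lemma}\label{lem:G}
If there is no outside option, then $G\le cT$.
\end{lemma}
\begin{proof}
Fix $z$. If $R_z\ge s>0$, then some action in $A_{z-s}$ has agent utility at least $z$. The agent's choice from $A_{z-s}$ then also has utility at least $z$, and its bias is at most $z-s$. So $\{R_z\ge s\}\subseteq\Ev(z,s)$, and Lemma~\ref{lem:self} applies with $X=R_z$.

If $T=0$, it follows that $G=0$. If $G\le T$, there is nothing to prove. In the remaining case, take the supremum over $z$ to find that $x=G/T>1$ satisfies $x\le2+\ln x$. Since $x-\ln x$ is increasing for $x\ge1$, we conclude that $x\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
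By Lemmas~\ref{lem:decomp} and~\ref{lem:G}, $\opt=\sur+\bdif\le T+G\le(1+c)\,T$.
\end{proof}

Some loss relative to the single-item case is unavoidable. The next example extends the tight example of~\cite{KPT} with overlapping bundles.

\begin{example}\label{ex:three}
Values are additive. Each item is either \emph{active}, with the value shown, or has value $0$. Let $M$ be large.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
item & $d_1$ & $d_2$ & $x_1$ & $x_2$ & $y_0$ & $y_1$ & $y_2$\\
\midrule
value if active & $15$ & $2$ & $27$ & $27$ & $M$ & $M$ & $2M$\\
probability active & $1$ & $1$ & $1/6$ & $1/5$ & $15/M$ & $9/M$ & $3/M$\\
\bottomrule
\end{tabular}
\end{center}
There are eight \emph{base} actions in six levels, listed below. Each base action at level $\ell$ also has a \emph{decoy}, with the same bias and one extra item of fixed value $(7-\ell)\delta$. We let $\delta\to0$ and $M\to\infty$.

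At levels $2$ through $6$, the agent's utility for a base action is minus the total value its inactive items would have if active. In a threshold menu, the decoys make the agent resolve ties toward the lowest-numbered level. At least one of $x_1,x_2$ is active with probability $1/3$, and $x_2$ is active without $x_1$ with probability $1/6$. This gives the last column.
\begin{center}
\begin{tabular}{cllc}
\toprule
level $\ell$ & bundles & bias & utility of the threshold at level $\ell$\\
\midrule
1 & $\{y_0\}$ & $0$ & $15$\\
2 & $\{d_1\}$ & $-15$ & $15$\\
3 & $\{x_1\},\{x_2\}$ & $-27$ & $\frac13\cdot27+\frac23\cdot9=15$\\[2pt]
4 & $\{x_1,d_2\}$ & $-29$ & $2+\frac16\cdot27+\frac56\cdot9+\frac16\cdot6=15$\\[2pt]
5 & $\{y_1\}$ & $-M$ & $9+6=15$\\
6 & $\{y_2,x_1\},\{y_2,x_2\}$ & $-2M-27$ & $6+\frac13\cdot27=15$\\
\bottomrule
\end{tabular}
\end{center}
Now offer only the base actions. The agent takes $\{y_0\}$ if it is active, and otherwise takes the most valuable bundle whose items are all active. In the limit the principal earns
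\[
15+9+\tfrac13\cdot6+\tfrac16\cdot29+\tfrac16\cdot27+\tfrac23\cdot15=\tfrac{136}{3}.
\]
The worst-case ratio of thresholds therefore lies between $136/45>3$ and $4.15$.
\end{example}

\subsection{Unordered Signals}
\label{sec:unordered}

Condition (V3) says that each item's signals can be ranked from bad to good. The model of~\cite{RW} does not require this. A signal may, for example, describe which of several tasks an item can perform. Harris's inequality is then unavailable, but the guarantee survives with a larger constant.

\begin{theorem}\label{thm:unordered}
Suppose the signals are independent and take values in arbitrary finite sets, $v$ satisfies \textup{(V1)} and \textup{(V2)}, and there is no outside option. Then $\opt\le9.2\,T$.
\end{theorem}

The proof, in Appendix~\ref{app:unordered}, uses the fact that the two terms in Lemma~\ref{lem:delete} are certified by disjoint sets of items.

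\section{Outside Options}
\label{sec:outside}

An outside option is harmless if it has the smallest bias, as when an agent who likes to spend may always buy nothing. Every nonempty threshold menu already contains it, so Theorem~\ref{thm:main} applies unchanged. Other outside options can be damaging. Let $\opt^\circ$ be the optimal utility when action $0$ is an ordinary action that may be forbidden. Assume $\opt>0$, and define the \emph{cost of the outside option} as
\[
\gamma=\opt^\circ/\opt\ge1.
\]
This is at most the parameter $\rho$ of~\cite{KPT}, and it is finite even when values are unbounded. We determine the worst-case ratio of thresholds in terms of $\gamma$, up to an additive constant.

\subsection{Impossibility of a Constant Approximation}

For single items, an outside option of fixed value does not affect the guarantee of~\cite{KPT}. For pairs of items it does.

\begin{example}\label{ex:outside}
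Let $n\ge2$ and $\delta=1/n^2$, and let $H_n=\sum_{k\le n}1/k$. Values are additive. For $k\in[n]$, item $d_k$ has fixed value $k$. For $j\in[n]$, item $e_j$ has value $j\delta$ if it is active and $0$ otherwise. It is active with probability $1/j^2$ for $j<n$, and with probability $1/n$ for $j=n$. Let $J$ be the largest active index. A telescoping product gives $\Pr[J\ge k]=1/k$.

Action $(k,j)$ has bundle $\{d_k,e_j\}$ and bias $-k(1+\delta)$. Its agent utility is $(j-k)\delta$ if $e_j$ is active, and is negative otherwise. The outside option has the empty bundle and bias $0$.

From the menu $\{(k,k)\mid k\in[n]\}$ the agent takes $(J,J)$, so $\opt\ge\E[J]=H_n$. A threshold that admits anything besides the outside option admits exactly the actions with first coordinate at least some $k$. The agent then takes $(k,J)$ if $J\ge k$, and takes the outside option otherwise. Hence $T\le1+n\delta$, and
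\[
\opt/T\ge H_n/(1+1/n)\ge\ln(n+1)-1.
\]
We also have $\opt\le(1+\delta)H_n$ and $n\le\opt^\circ\le n+1$. So $\gamma\to\infty$ as $n\to\infty$, and $\gamma\ln\gamma\le\gamma H_n\le n+1$. For large $n$ it follows that
\[
\opt/T\ge\ln\gamma+\ln\ln\gamma-1.
\]
\end{example}

\begin{remark}
A variant shows that Theorem~\ref{thm:main} needs both of its main assumptions. Remove the outside option, and let $v(S)$ be the maximum of $k+j\delta$ over pairs $d_k,e_j\in S$ with $e_j$ active and $j\ge k$, or $0$ if there is no such pair. This function satisfies all our conditions except subadditivity. We still have $\opt\ge H_n$ and $T\le1+1/n$, because every action admitted by the $k$th threshold has value $0$ when $J<k$. If we instead regard each pair as one item, we get the same gap with additive values and dependent items.
\end{remark}

\subsection{Parametrized Approximation}

\begin{theorem}\label{thm:outside}
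Suppose values are subadditive over independent items. For any outside option,
\[
\opt/T\le\ln\gamma+\ln(5+\ln\gamma)+5.
\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:self} with $z=\underu$ and $X=D$. We know that $0\le D\le R_{\underu}$. Suppose $D\ge s>0$, and let $g=g(A_{\underu-s})$. The action $a^*$ has bias at most $\underu-s$, so it is available and $u_g\ge u_{a^*}\ge\underu$. If $g\ne0$, then $b_g\le\underu-s$. If $g=0$, then the agent ranks $0$ at least as high as $a^*$. Since $0$ was also available in $A^*$, this means $a^*=0$, and again $b_g\le\underu-s$. Thus $\{D\ge s\}\subseteq\Ev(\underu,s)$.

Lemmas~\ref{lem:decomp} and~\ref{lem:self} now show that $T>0$ and that $\alpha=\opt/T$ satisfies
\[
\alpha\le3+\ln\frac{\max(G,T)}{T}.
\]
The benchmark $G$ does not depend on whether action $0$ can be forbidden. Applying Lemma~\ref{lem:G} to the instance in which it can, we get $G\le c\,\opt^\circ$. Also $T\le\opt^\circ$, and $\opt^\circ/T=\gamma\alpha$. Therefore
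\[
\alpha\le3+\ln(c\gamma\alpha)=y+\ln\alpha,\qquad\text{where } y=1+c+\ln\gamma.
\]
Since $\ln\alpha\le\alpha/2$, we have $\alpha\le2y$. Substituting back gives $\alpha\le y+\ln y+\ln2$. The theorem follows because $1+c+\ln2<5$.
\end{proof}

\subsection{Computational Hardness}

Example~\ref{ex:outside} leaves open whether another tractable class of menus could achieve a constant. For independent actions there is even a PTAS~\cite{BGPT}. For bundles, thresholds are close to the best that efficient computation allows.

\begin{theorem}\label{thm:hard}
Fix $\epsilon\in(0,1)$. Consider instances with $n$ explicitly listed actions, an outside option of fixed value, and additive values over independent items with at most two values each. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds a menu with approximation ratio $O(n^{1-\epsilon})$, or with ratio $O((1+\ln\gamma)^{1-\epsilon})$.
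\end{theorem}

Appendix~\ref{app:hard} proves this by adapting the independent-set reduction of Aouad, Farias, Levi, and Segev~\cite{AFLS} for assortment optimization.

\section{Threshold Delegation with Lotteries}
\label{sec:lottery}

A randomized mechanism is a menu of lotteries over actions. For a lottery $x$, write $v_x=\sum_a x_av_a$ and $b_x=\sum_a x_ab_a$. A risk-neutral agent picks the lottery that maximizes $v_x+b_x$. The analogue of a threshold is a budget that holds in expectation, $L_t=\{x\mid b_x\le t\}$. Without an outside option such a budget is again approximately optimal, for a much simpler reason and with no assumption on the prior.

\begin{theorem}\label{thm:lottery}
Suppose there is no outside option, and let $t$ be the midpoint of the smallest and largest biases. For every profile of nonnegative values, the agent's choice $x$ from $L_t$ has $v_x\ge\frac12\max_a v_a$.
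\end{theorem}
\begin{proof}
Fix an action $a$. The number $2t-b_a$ lies between the smallest and largest biases, so some lottery has that expected bias. Mix it equally with $a$ to get a lottery $y$ with $b_y=t$ and $v_y\ge v_a/2$. The agent weakly prefers $x$ to $y$, so $v_x\ge v_y+t-b_x\ge v_a/2$.
\end{proof}

No mechanism guarantees a larger fraction of the first-best. Take two actions with biases $0$ and $2$, each independently worth $1$ with probability $\epsilon$ and $0$ otherwise. The agent ranks lotteries the same way in every state, so the principal earns $\epsilon$, while the first-best is $2\epsilon-\epsilon^2$. Deterministic menus can lose a factor $\Omega(|\Omega|)$ against the first-best~\cite{KPT}. Theorem~\ref{thm:lottery} therefore also shows that the benchmark in Theorem~\ref{thm:main} must be deterministic.

Now suppose the agent may take an outside option in place of the offered lotteries. Then simple mechanisms fail even in the single-item model, where deterministic thresholds are a $3$-approximation to deterministic menus.

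\begin{theorem}\label{thm:lotterylb}
For every integer $L\ge2$ there is an instance with three independent actions and an outside option of fixed value in which some randomized mechanism earns at least $L/8$. In this instance every menu $L_t$ earns at most $5$, and every menu of $K$ lotteries earns at most $4K+1$.
\end{theorem}

Briest, Chawla, Kleinberg, and Weinberg~\cite{BCKW} and Hart and Nisan~\cite{HN} proved gaps of this kind for selling goods with \emph{correlated} values. Appendix~\ref{app:lottery} uses their idea of separating types by direction and scale. In our construction one action plays the role of money, and its random cost to the agent supplies the common scale without any correlation.

\appendix
\section{Supplementary Proofs}

\subsection{Proof of Theorem~\ref{thm:unordered}}
\label{app:unordered}

We use the van den Berg--Kesten--Reimer inequality~\cite{Rei}. In a product of finite probability spaces, say that a set of coordinates $I$ \emph{certifies} an event at $\theta$ if every $\theta'$ that agrees with $\theta$ on $I$ belongs to the event. Let $B\mathbin{\square}C$ be the set of $\theta$ at which $B$ and $C$ are certified by disjoint sets. The inequality states that $\Pr[B\mathbin{\square}C]\le\Pr[B]\Pr[C]$.

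Lemmas~\ref{lem:decomp}, \ref{lem:markov}, and~\ref{lem:delete} do not use (V3). Neither does the inclusion $\{R_z\ge r\}\subseteq\Ev(z,r)$ from the proof of Lemma~\ref{lem:G}. Hence $\Pr[R_z\ge r]\le T/r$ for all $r>0$, and it suffices to show $G\le8.2\,T$. We may assume $G>T>0$. Fix $z$, and let $s=8G$.

For an integer $j\ge0$, call action $a$ a \emph{$j$-witness} if $b_a\le z\le u_a$ and $v_a\ge2^js$. Let $B_j$ be the event that a $j$-witness exists. For a $j$-witness, one of the two terms in $v_a=(u_a-z)+(z-b_a)$ is at least $2^{j-1}s$. If it is the first, then the choice from $A_z$ has value at least $2^{j-1}s$. If it is the second, then $R_z\ge2^{j-1}s$. Each of these events has probability at most $T/(2^{j-1}s)$, so
\[
\sum_{j\ge0}\Pr[B_j]\le\sum_{j\ge0}\frac{4T}{2^js}=\frac{8T}{s}=\frac TG.
\]

Let $w_j=2^{j+1}s$. Let $Y_j$ be the maximum of $R_{z-w_j}([m]\setminus S_a)$ over $j$-witnesses $a$, or $0$ if there is none. Suppose $Y_j>y\ge0$, and let $a$ attain the maximum. Then $S_a$ certifies $B_j$, and $[m]\setminus S_a$ certifies $\{R_{z-w_j}>y\}$. Hence $\Pr[Y_j>y]\le\Pr[B_j]\Pr[R_{z-w_j}>y]$. Integrating over $y$ gives $\E[Y_j]\le G\Pr[B_j]$, and therefore $\sum_j\E[Y_j]\le T$.

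When $R_z\ge s$, the event $\Ev(z,s)$ holds, so $g=g(A_{z-s})$ has $v_g\ge s$. Choose $j$ with $2^js\le v_g<w_j$. Then $g$ is a $j$-witness, and Lemma~\ref{lem:delete} gives $R_z\le w_j+Y_j\le2v_g+Y_j$. It follows that $\E[R_z\I[R_z\ge s]]\le2T+T$. Thus
\[
\E[R_z]\le\E[\min(R_z,s)]+3T\le T\big(4+\ln(8G/T)\big).
\]
Taking the supremum over $z$, we see that $x=G/T>1$ satisfies $x-\ln x\le4+\ln8<6.08$. Since $8.2-\ln8.2>6.09$, we conclude that $x<8.2$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}
\label{app:hard}

Zuckerman~\cite{Zuc} proved that for every $\epsilon>0$ it is NP-hard to approximate the maximum independent set of an $n$-vertex graph within $n^{1-\epsilon}$. Take a graph on $[n]$ with $n\ge2$, and let $\iota$ be its independence number.

Let $r_k=(2n)^k$. For each vertex $k$, create an item $d_k$ of fixed value $r_k$. Also create an item $e_k$ that is active, with value $1$, with probability $1/r_k$, and has value $0$ otherwise. Action $k$ has
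\[
S_k=\{d_k,e_k\}\cup\{e_j\mid j>k,\ j\text{ adjacent to }k\},\qquad b_k=-r_k-\frac{k}{n+1}.
\]
The outside option has the empty bundle and bias $0$. The agent's utility for action $k$ is the number of active $e$-items in $S_k$, minus $k/(n+1)$. The value of action $k$ lies between $r_k$ and $2r_k$. The instance has polynomial size.

Suppose $A\subseteq[n]$ is an independent set and $k\in A$. With probability at least $1/(2r_k)$, item $e_k$ is the only active $e$-item. No other action of $A$ contains $e_k$, so the agent then takes action $k$. Hence $f(A)\ge|A|/2$, and $\opt\ge\iota/2$.

Conversely, for any $A\subseteq[n]$, let $I(A)$ be the set of $k\in A$ with no smaller neighbor in $A$. This is an independent set. Fix $k\in A$. The probability that some $e_j$ with $j>k$ is active is at most $1/(nr_k)$, so action $k$ contributes at most $2/n$ to $f(A)$ in such states. In all other states, action $k$ is chosen only if $e_k$ is active. It must then belong to $I(A)$, because a smaller neighbor also contains $e_k$ and would give higher utility. In these states action $k$ contributes at most $2$. Therefore $f(A)\le2|I(A)|+2$.

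From a $\beta$-approximate menu we thus obtain an independent set of size at least
\[
\max\big(1,\ \iota/(4\beta)-1\big)\ge\iota/(8\beta).
\]
This rules out $\beta=O(n^{1-\epsilon})$. Finally, $\gamma\le4r_n$, so $1+\ln\gamma=O(n\log n)$ and $(1+\ln\gamma)^{1-\epsilon}=O(n^{1-\epsilon/2})$. This gives the second claim. \qed

\subsection{Proof of Theorem~\ref{thm:lotterylb}}
\label{app:lottery}

For $\ell\in[L]$, let $q_\ell=(2^\ell,1)$ and $y_\ell=q_\ell/(4\|q_\ell\|_2)$. These vectors have distinct directions, so
\[
\eta=\min_{\ell\ne\ell'}\langle q_\ell,\,y_\ell-y_{\ell'}\rangle>0.
\]
Fix an integer $N\ge2^L/\eta$, and let $H=2^{L+1}$, $M=2^LH^N$, and $\epsilon=2^{-L}$. Let $X=2^\ell$ with probability $2^{-\ell}$ for each $\ell\in[L]$, and $X=1$ otherwise. Independently, let $Y=H^k$ with probability $H^{-k}$ for each $k\in[N]$, and $Y=1$ otherwise. The actions are
\[
(v_0,b_0)=(0,0),\quad (v_1,b_1)=(\epsilon X,0),\quad (v_2,b_2)=(\epsilon,0),\quad (v_3,b_3)=\big(M(1-\epsilon/Y),-M\big).
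\]
Their values are nonnegative and independent.

Call $\pi=Mx_3=-b_x$ the \emph{price} of a lottery $x$. The agent's utility for $x$ is $\epsilon(Xx_1+x_2-\pi/Y)$, and the principal's utility is the agent's plus $\pi$. The agent's utility for the chosen lottery lies in $[0,1]$. So the principal earns between the expected price and the expected price plus $1$.

\paragraph{Simple menus.}
A lottery of price $\pi>0$ is chosen only if $XY\ge\pi$. The values $Y\ge\pi$ have total probability at most $2/\pi$. Since $X\le2^L<H$, at most one value $H^k<\pi$ of $Y$, with $k\ge0$, allows $XY\ge\pi$. We have $\Pr[X\ge r]\le2/r$ for all $r>0$, so this value contributes probability at most $H^{-k}\cdot2H^k/\pi=2/\pi$. Hence $\pi\Pr[XY\ge\pi]\le4$, and a menu of $K$ lotteries earns at most $4K+1$.

Under $L_t$, moving probability from action $3$ to action $2$ always helps the agent. The agent therefore takes either the outside option or a lottery of price exactly $\max(-t,0)$. So $L_t$ earns at most $5$.

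\paragraph{A good menu.}
For $k\in[N]$ and $\ell\in[L]$, offer lottery $(k,\ell)$ with
\[
(x_1,x_2)=y_\ell+\Big(\frac{k}{4N},\,0\Big),\qquad \pi=\frac{2^\ell H^k}{8N},
\]
and put the remaining probability on action $0$. This is valid because $x_1+x_2+x_3\le\frac{\sqrt2}{4}+\frac14+\frac18<1$. In the state $(X,Y)=(2^\ell,H^k)$, the agent's utility for lottery $(k',\ell')$ is $\epsilon$ times
\[
\langle q_\ell,y_{\ell'}\rangle+\frac{2^\ell k'}{4N}-\frac{2^{\ell'}H^{k'-k}}{8N}.
\]
This is positive at $(k,\ell)$. Switching from $(k,\ell)$ to another lottery saves at most $2^\ell/(8N)$ in the last term and cannot increase the first. If $k'<k$, the switch loses at least $2^\ell/(4N)$ in the second term. If $k'=k$ and $\ell'\ne\ell$, it loses at least $\eta\ge2^L/N$ in the first term. The agent therefore takes either $(k,\ell)$ or a lottery with $k'>k$, which has a higher price. The expected price is at least
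\[
\sum_{k=1}^N\sum_{\ell=1}^L H^{-k}2^{-\ell}\cdot\frac{2^\ell H^k}{8N}=\frac L8.
\]
This proves the theorem. \qed

\end{document}
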